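\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prob}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\N}{\mathcal N}

\begin{document}

\title{On the shortest and the maximum-thrust plane nozzles for 2-D steady Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sharp-cornered ``minimum-length'' nozzle and the maximum-thrust contour of Guderley--Hantsch, Shmyglevskii and Rao are classical designs, supported by necessary conditions and by computation. This paper proves that both are global optima in the plane. The competitors are symmetric divergent nozzles carrying a shock-free flow from a straight sonic line, with arbitrarily many wave reflections and with compression waves allowed. The sharp-cornered nozzle is shown to be the unique shortest one that delivers a given uniform stream. Cut off where Busemann's condition holds, it is shown to give the largest thrust for its length. For $7/5\le\gamma\le3$ the results cover every exit Mach number, every length and every ambient pressure below the critical one. The proofs use specially constructed conservation laws, whose signs are obtained from characteristic decompositions up to the sonic state.
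\end{abstract}

\begin{quote}
{\bf Keywords:} Steady Euler equations, minimum-length nozzle, maximum thrust, sonic line, characteristic decomposition, calibration.

{\bf AMS subject classification:} 35L65, 35L80, 49Q10, 76J20, 76N25.
\end{quote}

\section{Introduction}

The divergent part of a Laval nozzle turns a sonic stream into a supersonic one, and the design of its wall is among the oldest applications of the method of characteristics \cite{CF,Crown}. The standard design leaves the throat at a sharp corner, where the whole expansion is concentrated in one centered wave. The wall then bends back so as to cancel each wave returning from the axis. This is called the \emph{minimum-length nozzle} \cite{And,AE}. The name expresses the belief that no other wall can expand the gas faster. A competing wall, however, may send out expansions and compressions that are reflected many times, and the Euler system has no comparison principle with which to control them.

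A second classical question asks for the largest thrust at a given length. Guderley and Hantsch \cite{GH}, Shmyglevskii \cite{Shm} and Rao \cite{Rao} found the extremal contours by varying the flow on a control characteristic. Guderley and Armitage \cite{GA} and Kraiko \cite{Kr} developed the method of Lagrange multipliers for the whole flow field; see \cite{KPTS} for a recent study. In the plane, the extremal is a minimum-length nozzle cut off where Busemann's condition holds. This theory supplies necessary conditions for an extremum. We know of no proof that either design is a global optimum.

The analytical literature on supersonic nozzles concerns the flow along a given wall. Flows with a straight sonic line were studied in \cite{Ovs,KTS,WX2}. Global flows in expanding ducts were constructed in \cite{CQ,WX1} and, recently, in \cite{QWZ,PR}. These works do not compare different walls.

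We consider the steady isentropic irrotational Euler equations
\begin{equation}\label{1.1}
(\rho u)_x+(\rho v)_y=0,\qquad u_y=v_x,\qquad \frac{q^2}{2}+\frac{c^2}{\gamma-1}=\frac{\gamma+1}{2(\gamma-1)},
\end{equation}
where $q^2=u^2+v^2$, $p=\rho^\gamma/\gamma$, $c^2=\rho^{\gamma-1}$ and $1<\gamma\le3$. The sonic state is $\rho=q=c=1$. The nozzle is symmetric about $y=0$. Its upper wall $y=Y(x)$, $0\le x\le L$, is nondecreasing with $Y(0)=1$, and the gas enters at $x=0$ with $(u,v)=(1,0)$.

\begin{prob}\label{p1}
Given an exit Mach number, find the shortest nozzle whose flow at $x=L$ is uniform and parallel with this Mach number.
\end{prob}

\begin{prob}\label{p2}
Given an ambient pressure $p_a$ and a bound on $L$, maximize the thrust
\[
F=\int_0^{Y(L)}(\rho u^2+p-p_a)(L,y)\,dy .
\]
\end{prob}

We solve both problems in a class of shock-free flows with no smallness or convexity assumption; see Theorems \ref{thm1} and \ref{thm2}. Axisymmetric nozzles and flows with shocks are not treated.

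The proof has three new ingredients. First, we construct the multipliers as conservation laws on the state plane, so that they apply to every competing flow. This turns the first variation into an exact identity. Second, we determine their signs up to the sonic state. The natural equation for a multiplier has a potential that changes sign in the transonic range, but a suitable derivative satisfies an equation with positive potential. Third, for the thrust we glue five conservation laws together along characteristics of the state plane.

Several underlying tools are known. Our conservation laws are entropy pairs in the sense of Lax \cite{Lax}, and along an extremal flow they are the multipliers of \cite{GA,Kr}. Integration along the closing characteristic comes from \cite{GH,Shm,Rao}. Reading signs off characteristic decompositions is a technique that grew out of the work of Li, Zhang and Zheng \cite{LZZ} and was carried up to sonic curves by Hu and Li \cite{HL}. We apply it to the multipliers rather than to the flow.

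Section \ref{S2} derives the decompositions and states the results. Section \ref{S3} constructs the sharp-corner flow. Sections \ref{S4} and \ref{S5} solve Problems \ref{p1} and \ref{p2}, respectively.

\section{Formulation of the optimal nozzle problems and main results}\label{S2}

\subsection{Characteristic decompositions for conservation laws}

Let $\theta$ be the flow angle, $M=q/c$ the Mach number and $\mu=\arcsin(1/M)$ the Mach angle. Put
\[
b=\cot\mu=\sqrt{M^2-1},\qquad \eps=\frac{\gamma-1}{\gamma+1}\in\Big(0,\frac12\Big].
\]
The Prandtl--Meyer angle
\begin{equation}\label{2.1}
\nu=\int_0^b\frac{(1-\eps)t^2\,dt}{(1+t^2)(1+\eps t^2)}\le\min\Big\{b-\arctan b,\ \frac{(1-\eps)b^3}{3}\Big\}
\end{equation}
increases from $0$ at the sonic state to $\nu_{\max}=(\eps^{-1/2}-1)\pi/2$ at vacuum. We regard $q,\rho,p,b$ as functions of $\nu$. Their derivatives are
\begin{equation}\label{2.2}
q'=\frac qb,\qquad \rho'=-\frac{\rho M^2}{b},\qquad p'=-\frac{\rho q^2}{b},\qquad b'=\frac{M^2(1+\eps b^2)}{(1-\eps)b^2}.
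\end{equation}
Set $k=\rho/b$. Then \eqref{2.2} gives
\begin{equation}\label{2.3}
\kappa:=-\frac{k'}{4k}=\frac{M^4}{4(1-\eps)b^3}\ge\frac1b,\qquad
V:=\kappa^2-\frac{\kappa'}2=\kappa^2\,\frac{7+6\eps b^2+(1-2\eps)b^4}{M^4}>0 .
\end{equation}
As $\nu\to0$, the function $k$ is comparable to $\nu^{-1/3}$, and
\begin{equation}\label{2.4}
\kappa=\frac1{12\nu}+O(\nu^{-1/3}),\qquad V=(7+o(1))\kappa^2 .
\end{equation}

We describe a state by its Riemann invariants
\[
r=\nu+\theta,\qquad s=\nu-\theta,\qquad r+s<2\nu_{\max}.
\]
A function of $\nu$ is evaluated at the state $(r,s)$ by putting $\nu=(r+s)/2$. Thus $k_r=k_s=-2\kappa k$ and $(\sqrt k)_{ss}=V\sqrt k$. The condition $u>c$ means $|\theta|+\mu<\pi/2$, or $|\theta|<\arctan b$. We shall use the fact that
\begin{equation}\label{2.5}
r,s\ge0,\quad \nu>0,\quad |\theta|\le1.15\qquad\Longrightarrow\qquad u>c .
\end{equation}
Indeed, $\arctan2.3>1.15$, which settles the case $b\ge2.3$. For $b\le2.3$, concavity gives $2\arctan b>b$, so $|\theta|\le\nu<\arctan b$ by \eqref{2.1}.

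The potential and the stream function are given by $d\vp=u\,dx+v\,dy$ and $d\psi=\rho u\,dy-\rho v\,dx$, that is,
\begin{equation}\label{2.6}
dx+i\,dy=\frac{e^{i\theta}}{q}\Big(d\vp+\frac{i}{\rho}\,d\psi\Big).
\end{equation}
In these variables \eqref{1.1} takes the classical diagonal form
\begin{equation}\label{2.7}
r_\vp=k\,r_\psi,\qquad s_\vp=-k\,s_\psi .
\end{equation}
The characteristics $C_\pm$ have inclination $\theta\pm\mu$. Along them $d\psi=\pm k\,d\vp=\pm\rho c\,dl$, where $l$ is arc length. The invariant $s$ is constant on $C_+$, and $r$ is constant on $C_-$.

We call $Z=\xi(r,s)\,d\vp+\eta(r,s)\,d\psi$ a \emph{conservation law} if
\begin{equation}\label{2.8}
\xi_r=k\eta_r,\qquad \xi_s=-k\eta_s .
\end{equation}
The functions $\xi,\eta$ are required to be continuous. Away from the origin they are piecewise smooth, with interfaces on lines $r={\rm const}$, $s={\rm const}$ or $r=s$. On any locally Lipschitz supersonic flow, \eqref{2.7} gives
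\[
\eta_\vp-\xi_\psi=(k\eta_r-\xi_r)r_\psi-(k\eta_s+\xi_s)s_\psi=0\quad\text{a.e.},
\]
so $Z$ is a closed form. The interfaces cause no difficulty: almost everywhere on the preimage of an interface, the differential of $(r,s)$ is tangent to that interface. By \eqref{2.2} and \eqref{2.6}, the forms $dx$, $dy$, $d\psi$ and $u\,d\psi+p\,dy$ are conservation laws.

Along a streamline $Z=\xi\,d\vp$. Along $C_\pm$ we have $Z=Z^\pm d\psi$, where $Z^\pm=\eta\pm\xi/k$. Differentiation of \eqref{2.8} yields three characteristic decompositions. The first is
\begin{equation}\label{2.9}
(\sqrt k\,Z^+)_s=-\kappa\sqrt k\,Z^-,\qquad (\sqrt k\,Z^-)_r=-\kappa\sqrt k\,Z^+ ,
\end{equation}
and it is accompanied by the relations
\begin{equation}\label{2.10}
\pa_sZ^+=\frac{2\kappa\xi}{k},\qquad \pa_sZ^-=-\frac2{\sqrt k}\Big(\frac{\xi}{\sqrt k}\Big)_s .
\end{equation}
Eliminating $\eta$ gives the second,
\begin{equation}\label{2.11}
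\xi_{rs}=-\kappa(\xi_r+\xi_s),\quad\text{that is,}\quad
\Big(\frac{\xi_r}{\sqrt k}\Big)_s=-\kappa\frac{\xi_s}{\sqrt k},\qquad
\Big(\frac{\xi_s}{\sqrt k}\Big)_r=-\kappa\frac{\xi_r}{\sqrt k}.
\end{equation}
Differentiating once more, we find that $z=(\xi_r+\xi_s)/\sqrt k$ satisfies
\begin{equation}\label{2.12}
z_s=\frac{\xi_{ss}}{\sqrt k},\qquad z_{rs}=Vz .
\end{equation}

We use the classical linear theory in the following form \cite[Ch.~V]{CH}. Prescribe smooth values of $\xi$ on two segments with a common endpoint, agreeing at that point. The segments are either one horizontal and one vertical, or one vertical and one on the diagonal $r=s$. Then \eqref{2.11} has a unique smooth solution in the rectangle or triangle they span, provided $0<r+s<2\nu_{\max}$ there. System \eqref{2.8} determines $\eta$ up to a constant. We also use that a Volterra system with nonnegative kernels and data of one sign has a solution of that sign, as is seen by iteration.

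Finally, write $\Delta_R=\{0\le s\le r\le R\}$. Suppose that $Z$ is given on $\Delta_R$, with $\xi=\lambda/q$ on the diagonal for a constant $\lambda$. System \eqref{2.8} is invariant under $(r,s,\xi,\eta)\mapsto(s,r,-\xi,\eta)$. Hence $Z$ extends to $[0,R]^2$ if we continue the $d\vp$-component of $Z-\lambda\,dx$ as an odd function of $\theta$, and its $d\psi$-component as an even one. We call this \emph{extension by reflection}.

\subsection{Admissible flows and statement of the main results}

Let $O=(0,0)$ and $A=(0,1)$.

\begin{defn}\label{def1}
An admissible nozzle of length $L$ is a region $\Omega=\{0<x\le L,\ 0\le y\le Y(x)\}$, with $Y$ Lipschitz and nondecreasing and $Y(0)=1$, together with a solution of \eqref{1.1} whose density is bounded away from zero. We require a finite set $\Sigma\ni A$ of wall points in $\{x<L\}$ such that:
\begin{enumerate}
\item[(i)] $(u,v)$ is locally Lipschitz on $\Omega\setminus\Sigma$, and $u>c$ there;
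\item[(ii)] $v=0$ on the axis, and $v=Y'u$ a.e.\ on the wall;
\item[(iii)] $(u,v)\to(1,0)$ at each point $(0,y)$ with $0\le y<1$;
\item[(iv)] at each point of $\Sigma$, $s$ has a limit and $\liminf\theta\ge0$.
\end{enumerate}
\end{defn}

Condition (iv) allows centered expansions at corners of the wall. The inequality $u>c$ is the usual condition that both characteristics point downstream. We normalize $\vp=\psi=0$ at $O$, so that $\psi=1$ on the wall. By (iii), the limit of $s$ at $A$ is $0$.

Let $0<R<\nu_{\max}$ and $R\le2.3$. The last inequality is automatic for $\gamma\ge7/5$, since then $\nu_{\max}<2.28$. For $\gamma=1.2$ it allows Mach numbers up to about $7$. In Section \ref{S3} we construct the sharp-corner flow, which has three parts:
\begin{itemize}
\item a \emph{kernel}, covered by the $C_-$ characteristics $r\in(0,R]$, all issuing from $A$;
\item a simple wave $r=R$ adjacent to the wall;
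\item the uniform state $r=s=R$.
\end{itemize}
The characteristic $r=R$ from $A$ meets the axis at a point $(X(R),0)$. Along the wall $s$ increases from $0$ to $R$. Let $\ell(R,S)$ be the abscissa at which $s$ reaches $S\in(0,R]$, and let $\N(R,S)$ be the nozzle cut off there. The classical minimum-length nozzle is $\N(R,R)$, and its length is
\begin{equation}\label{2.13}
L(R)=X(R)+\frac{b}{\rho q}\Big|_{\nu=R}.
\end{equation}

\begin{thm}\label{thm1}
Let $1<\gamma\le3$, $0<R<\nu_{\max}$ and $R\le2.3$. The nozzles $\N(R,S)$, $0<S\le R$, exist and are admissible. Every admissible nozzle with $\theta=0$ and $\nu=R$ on its exit section has length $L\ge L(R)$. Equality holds only for $\N(R,R)$.
\end{thm}

For Problem \ref{p2}, let $0\le p_a<1/\gamma$ and define $\nu_a\in(0,\nu_{\max}]$ by $p(\nu_a)=p_a$. Busemann's condition on a state is
\begin{equation}\label{2.14}
p-p_a=\rho uv\tan\mu .
\end{equation}
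We show in Lemma \ref{lem51} that for each $S\in(0,\nu_a)$ there is exactly one $R=R(S)>S$ such that the state $(R,S)$ satisfies $u>c$ and \eqref{2.14}. Moreover $R(S)<\nu_a$.

\begin{thm}\label{thm2}
Let $1<\gamma\le3$ and $0\le p_a<1/\gamma$.
\begin{enumerate}
\item[(a)] Let $0<S<\nu_a$ and $R=R(S)\le2.3$. Let $F_*$ be the thrust of $\N(R,S)$, and let $\lambda>0$ be the value of $(p-p_a)\tan\theta$ at the state $(R,S)$. Then the thrust $F$ and the length $L$ of any admissible nozzle satisfy
\begin{equation}\label{2.15}
F\le F_*+\lambda\big(L-\ell(R,S)\big).
\end{equation}
In particular, $\N(R,S)$ maximizes the thrust among admissible nozzles of length at most $\ell(R,S)$.
\item[(b)] Suppose $\nu_a\le2.3$, which always holds if $\gamma\ge7/5$, and put $L(\nu_{\max})=\infty$. Then every length in $(0,L(\nu_a))$ equals $\ell(R(S),S)$ for some $S$. If $p_a>0$, no admissible nozzle of any length has greater thrust than $\N(\nu_a,\nu_a)$.
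\end{enumerate}
\end{thm}

Thus (b) solves Problem \ref{p2} for every bound on the length. Since $F+p_aY(L)$ is the vacuum thrust, (a) also shows that $\N(R,S)$ maximizes the vacuum thrust among nozzles that exceed it neither in length nor in exit height.

\section{Global existence of the sharp-corner flow}\label{S3}

\subsection{The kernel in the hodograph plane}

We obtain the kernel by perturbing the classical homogeneous solution of the Tricomi equation.

\begin{lem}\label{lem31}
There are $C^1$ functions $\vp,\psi$ on $\{0<s\le r<\nu_{\max}\}$ such that
\begin{equation}\label{3.1}
\psi_r=k\vp_r>0,\qquad \psi_s=-k\vp_s<0,\qquad \psi(r,r)=0 .
\end{equation}
Moreover, $\vp(r,r)\to0$ as $r\to0$, and $(\vp,\psi)\to(0,1)$ as $s\to0$, locally uniformly in $r>0$.
\end{lem}

\begin{proof}
We first solve
\begin{equation}\label{3.2}
P(r,s)=\int_0^s(\kappa Q)(r,t)\,dt,\qquad Q(r,s)=P(s,s)+\int_s^r(\kappa P)(t,s)\,dt .
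\end{equation}
Write this system as $Q=\mathcal KQ$, and let $\mathcal K_0$ be the operator obtained by replacing $\kappa$ with $1/(6(r+s))$. The functions
\[
Q_0=s^{-5/6}r^{1/6}(r+s)^{-1/6},\qquad P_0=\frac sr\,Q_0
\]
solve the model system, as differentiation shows. By \eqref{2.4}, for $r\le\delta$ with $\delta$ small,
\[
\kappa\le\frac1{5r},\qquad \Big|\kappa-\frac1{6(r+s)}\Big|\le Cr^{-1/3}.
\]
It follows that
\[
|(\mathcal K-\mathcal K_0)Q_0|\le Cs^{-1/6}+Cs^{1/6}\int_s^rt^{-4/3}\,dt\le Cs^{-1/6}.
\]
Furthermore, $|Q|\le s^{-1/6}$ implies $|P|\le\frac6{25}s^{5/6}/r$, and hence $|\mathcal KQ|\le\frac{36}{125}s^{-1/6}$. The contraction principle therefore gives a continuous solution $Q=Q_0+O(s^{-1/6})$ for $r\le\delta$. Since $Q_0\ge2^{-1/6}s^{-5/6}$, both $P$ and $Q$ are positive after we decrease $\delta$.

On $\delta\le r\le R<\nu_{\max}$ the coefficient $\kappa$ is bounded. There \eqref{3.2}, with the values for $r\le\delta$ regarded as data, is a contraction in the norm $\sup e^{-n(r+s)}s^{5/6}|Q|$ for large $n$. Its kernels and data are positive. Hence the solution continues to all $r<\nu_{\max}$, with $P>0$ and $0<Q\le C_Rs^{-5/6}$ for $r\le R$.

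By \eqref{3.2} we have $P_s=\kappa Q$, $Q_r=\kappa P$, $P(r,0+)=0$, and $P=Q$ on the diagonal. Therefore
\[
(Q/\sqrt k)_r=(P/\sqrt k)_s,\qquad (\sqrt k\,Q)_r=-(\sqrt k\,P)_s .
\]
In particular, $\int_0^r(\sqrt k\,Q)(r,t)\,dt$ does not depend on $r$. Multiply $P$ and $Q$ by a constant so that this integral equals $1$, and set
\[
\vp=\int_0^s\frac{Q}{\sqrt k}(r,t)\,dt,\qquad \psi=1-\int_0^s(\sqrt k\,Q)(r,t)\,dt .
\]
Then $\vp_r=P/\sqrt k$ and $\psi_r=\sqrt k\,P$, which gives \eqref{3.1}. The limits follow from the bound on $Q$; in particular $\vp(r,r)=O(r^{1/3})$.
\end{proof}

\subsection{The flow in the physical plane}

\begin{lem}\label{lem32}
For $0<S\le R<\nu_{\max}$ and $R\le2.3$, the nozzle $\N(R,S)$ exists and is admissible, and \eqref{2.13} holds. The function $X$ increases continuously from $X(0+)=0$. The length and the thrust of $\N(R,S)$ are continuous in $(R,S)$. As $S\to0$, $\ell(R,S)\to0$ locally uniformly in $R$.
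\end{lem}

\begin{proof}
For fixed $r$, the function $\psi$ decreases from $1$ to $0$ as $s$ runs through $(0,r]$. At fixed $\psi$, \eqref{3.1} gives $\pa\vp/\pa r=2\vp_r>0$, and $\vp\to0$ as $r\to0$. Hence $(\vp,\psi)$ maps $\{0<s\le r\le R\}$ diffeomorphically onto the part of $\{\vp>0,\ 0\le\psi<1\}$ to the left of the curve $r=R$, including that curve. By \eqref{3.1}, the inverse map solves \eqref{2.7}. This is the kernel.

For $0<s\le R$, assign the state $(R,s)$ to the segment
\[
\vp=\Phi(s,\psi):=\vp(R,s)+\frac{\psi-\psi(R,s)}{k(R,s)},\qquad \psi(R,s)\le\psi\le1 .
\]
We have $\Phi_s=2\vp_s(R,s)+2\kappa(\psi-\psi(R,s))/k>0$ and $\Phi(0+,1)=0$. So these segments fill a region without crossing, and they define a simple wave. To the right of the last segment take $r=s=R$. The result is a locally Lipschitz solution of \eqref{2.7} on $\{\vp>0,\ 0\le\psi\le1\}$. Its states lie in $\Delta_R$, so $0\le\theta\le1.15$, and $u>c$ by \eqref{2.5}.

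At a point with state $(r,s)$ we have $\vp\ge\vp(s,s)$ and $\psi\ge\psi(r,s)$. Hence $s\to0$ as $\vp\to0$. If $\psi$ stays away from $1$, then $r\to0$ as well.

The form \eqref{2.6} is closed and bounded. It therefore defines a Lipschitz map $(x,y)$ on the closed half strip, with $(x,y)=(0,\psi)$ at $\vp=0$ and $y=0$ at $\psi=0$. Along streamlines, $x_\vp=\cos\theta/q$ lies between a positive constant and $1$. At fixed $x$, $y_\psi=1/(\rho u)>0$. Thus the map is bi-Lipschitz onto a region $\{x\ge0,\ 0\le y\le Y(x)\}$, with $Y'=\tan\theta\ge0$. Conditions (i)--(iv) hold with $\Sigma=\{A\}$.

The characteristic $s=R$ is a straight segment of inclination $\mu$ from $(X(R),0)$ to the height $1/(\rho q)$. This gives \eqref{2.13}. The kernel functions do not depend on $R$, so the assertions about $X$ and about continuity follow from the construction. Finally, $\ell(R,S)\le\Phi(S,1)\to0$ as $S\to0$.
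\end{proof}

\section{Minimality of the length}\label{S4}

\subsection{A priori properties of admissible flows}

In an admissible flow, characteristics are graphs over the $x$-axis. Two characteristics of one family do not meet in $\Omega\setminus\Sigma$, because their slope is locally Lipschitz there. They have finite length, since $|d\psi|=\rho c\,dl$.

\begin{lem}\label{lem41}
In an admissible flow, the backward $C_+$ from any point of $\Omega\setminus\Sigma$ reaches the axis at some $x>0$. Moreover, $s>0$ and $r\ge0$ in $\Omega\setminus\Sigma$.
\end{lem}

\begin{proof}
Along a backward $C_+$ the function $\psi$ decreases. So this curve either reaches the axis at $x>0$ or tends to a point $(0,y_0)$ with $y_0<1$. Suppose the latter, and fix $y_1\in(y_0,1)$. By (iii), $\tan(\theta+\mu)\to\infty$ as $x\to0$, uniformly for $y\le y_1$. Then for small $x$, the $C_+$ from $(x,0)$ reaches the height $y_1$ at an abscissa $o(1)$. It crosses the given curve, which is impossible.

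On the axis $s=\nu>0$, so $s>0$ throughout $\Omega\setminus\Sigma$. A backward $C_-$ ends either on the inlet below $A$, where $r=0$, or at a wall point. In the second case $r=s+2\theta\ge0$ by (ii) and (iv).
\end{proof}

We shall integrate bounded conservation laws around regions bounded by the inlet, the axis, a characteristic and part of the wall. Green's formula applies after we remove the strip $x<\delta$ and small discs about $\Sigma$. As these shrink, the arcs about $\Sigma$ contribute nothing. If $\xi,\eta$ are continuous at the origin, then (iii) shows that the inlet contributes
\begin{equation}\label{4.1}
\int_{\widehat{OA}}Z=\eta(0,0).
\end{equation}

\subsection{Sign estimates up to the sonic state}

The next lemma is the main estimate for both theorems.

\begin{lem}\label{lem42}
Let $0<S<\nu_{\max}$ and $\lambda>0$. Let $h\in C^\infty([0,S])$ satisfy
\[
h(S)=\lambda/q(S),\qquad h'\le0,\qquad h''\ge0 .
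\]
Let $Z$ be a smooth conservation law on $\Delta_S\setminus\{(0,0)\}$ with $\xi(r,r)=\lambda/q(r)$ and $\xi(S,s)=h(s)$. Then $\xi(r,s)\ge\lambda/q(r)$, and $\xi,\eta$ extend continuously to the origin.
\end{lem}

\begin{proof}
On the diagonal, $z=-\lambda/(qb\sqrt k)$ by \eqref{2.2}. Integrating \eqref{2.12}, we obtain
\begin{equation}\label{4.2}
-z(r,s)=\frac{\lambda}{qb\sqrt k}(r,r)+\int_s^r\frac{h''(t)}{\sqrt{k(S,t)}}\,dt+\int_r^S\!\!\int_s^rV(\tau,t)\big(-z(\tau,t)\big)\,dt\,d\tau .
\end{equation}
This is a Volterra equation in decreasing $r$, with nonnegative data and with $V>0$. Hence $z\le0$. By \eqref{2.11},
\begin{equation}\label{4.3}
\xi_s(r,s)=h'(s)+\int_r^S(\kappa\sqrt k\,z)(\tau,s)\,d\tau\le0 .
\end{equation}
Thus $\xi(r,s)\ge\xi(r,r)=\lambda/q(r)$.

For the continuity, put $m(r)=\max_s|z(r,s)|$. By \eqref{2.4} there is $\delta>0$ such that $V(\tau,t)\le1/(4\tau^2)$ for $t\le\tau\le\delta$. Then \eqref{4.2} gives
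\[
m(r)\le Cr^{-1/6}+\frac r4\int_r^\delta\frac{m(\tau)}{\tau^2}\,d\tau,\qquad r\le\delta .
\]
Consequently $m_0=\sup_{r_0\le r\le\delta}r^{1/6}m(r)$ satisfies $m_0\le C+\frac3{14}m_0$, uniformly in $r_0>0$. So $|\xi_r+\xi_s|\le Cr^{-1/3}$, and \eqref{4.3} gives $|\nabla\xi|\le Cr^{-1/3}$. By \eqref{2.8}, $|\nabla\eta|\le C$. These bounds show that both functions have limits at the origin.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We first show that no admissible flow reaches a given speed on the axis earlier than the sharp-corner flow.

\begin{lem}\label{lem43}
Let $0<R<\nu_{\max}$ and $R\le2.3$. In an admissible flow, let $K$ be the first point of the axis at which $\nu=R$. Then the backward $C_-$ from $K$ ends at a wall point $W$, and
\begin{equation}\label{4.4}
x_K\ge X(R)+\frac{|\widehat{AW}|}{q(R)},
\end{equation}
where $|\widehat{AW}|$ is the length of the wall from $A$ to $W$. If $W=A$, then $x_K=X(R)$.
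\end{lem}

\begin{proof}
Take $S=R$, $\lambda=1$ and
\[
h(s)=\frac1{q(R)}\sqrt{\frac{k(R,s)}{k(R,R)}} .
\]
Then $h'=-\kappa h<0$ and $h''=Vh>0$. Let $Z$ be the conservation law of Lemma \ref{lem42} with these data, and fix the constant in $\eta$ by $Z^-(R,R)=0$. By \eqref{2.10}, $Z^-(R,s)=0$ for all $s\in[0,R]$. Extend $Z$ to $[0,R]^2$ by reflection.

The backward $C_-$ from $K$ carries $r=R>0$. It therefore cannot end on the inlet below $A$, and so it ends at a wall point $W$. Let $D$ be the region $OKWA$. Through each interior point of $D$, both the forward $C_-$ and the backward $C_+$ reach $\widehat{OK}$, where $\nu\le R$. Together with Lemma \ref{lem41}, this shows that all states in $D$ lie in $[0,R]^2$.

We have $Z=dx$ on the axis and $Z=0$ along $\widehat{WK}$. Green's formula and \eqref{4.1} give
\begin{equation}\label{4.5}
x_K=\eta(0,0)+\int_{\widehat{AW}}\xi\,d\vp .
\end{equation}
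For the sharp-corner flow $W=A$, so $\eta(0,0)=X(R)$. On any admissible wall $\theta\ge0$, so the states there lie in $\Delta_R$, and $\xi\ge1/q(R)$ by Lemma \ref{lem42}. Since $d\vp=q\,dl\ge dl$ on the wall, \eqref{4.5} implies both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Existence was shown in Lemma \ref{lem32}. Consider an admissible nozzle with $r=s=R$ on $x=L$. By mass conservation, $Y(L)=1/(\rho q)$ at $\nu=R$. Let the backward $C_+$ from the lip $E=(L,Y(L))$ meet the axis at $H$.

In the region between $\widehat{HE}$ and the exit section, every forward $C_+$ reaches the exit, so $s=R$. Every forward $C_-$ reaches the exit or the axis within this region, so $r=R$ as well. Hence $\widehat{HE}$ is straight, and
\[
L=x_H+\frac b{\rho q}\Big|_{\nu=R}.
\]
Since $\nu(H)=R$, Lemma \ref{lem43} gives $x_H\ge x_K\ge X(R)$. Thus $L\ge L(R)$.

Suppose that $L=L(R)$. Then $H=K$, and $W=A$ by \eqref{4.4}. Let $0<R'<R$, and consider the first point of the axis with $\nu=R'$. Its backward $C_-$ cannot cross $\widehat{AK}$, so it also ends at $A$. By Lemma \ref{lem43}, this point has abscissa $X(R')$. The given flow and the sharp-corner flow therefore agree on the whole axis.

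Continue both flows by the uniform state beyond the exit. They become locally Lipschitz solutions of \eqref{2.7} on $\{\vp>0,\ 0\le\psi<1\}$ with the same data on $\psi=0$. Each point of this set is the vertex of a compact characteristic triangle of the sharp-corner flow, based on $\psi=0$. In such a triangle, integrate the equations for the difference of the two solutions along the characteristics, using $\psi$ as parameter. Gronwall's inequality shows that the difference vanishes. By \eqref{2.6}, the two nozzles coincide.
\end{proof}

\section{Maximality of the thrust}\label{S5}

\subsection{The Busemann condition}

Define
\[
T=(p-p_a)\tan\theta,\qquad I=u+\frac{p-p_a}{\rho u},\qquad \Lambda=\gamma\frac{\sin2\theta}{\sin2\mu}+\frac{p_a}p-1 .
\]
Since $p-p_a-\rho uv/b=-p\Lambda$, condition \eqref{2.14} says that $\Lambda=0$. From \eqref{2.2} we compute
\begin{equation}\label{5.1}
\begin{aligned}
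2T_r&=-\frac{p\Lambda}{\cos^2\theta}, &\qquad 2T_s&=-\frac{p-p_a+\rho uv/b}{\cos^2\theta},\\
2I_r&=-\frac{(b+\tan\theta)\,p\Lambda}{\rho u}, & 2I_s&=\frac{(b-\tan\theta)(p-p_a+\rho uv/b)}{\rho u}.
\end{aligned}
\end{equation}
Recall that $b>|\tan\theta|$ when $u>c$.

\begin{lem}\label{lem51}
Let $0\le s<\nu_a$. The values $r>s$ for which $u>c$ form an interval. On this interval $\Lambda$ has exactly one zero $R(s)$, with $\Lambda<0$ before it and $\Lambda>0$ after it. The function $R(s)$ is continuous on $[0,\nu_a)$ and $C^1$ for $s>0$. Moreover $R(s)<\nu_a$, and $0<\theta<\mu$ at the state $(R(s),s)$.
\end{lem}

\begin{proof}
Parametrize the line $s={\rm const}$ by $\nu$, so that $\theta=\nu-s$. By \eqref{2.2},
\[
\mu'=-\frac{1+\eps b^2}{(1-\eps)b^2},\qquad (\theta+\mu)'=\frac{(1-2\eps)b^2-1}{(1-\eps)b^2}.
\]
The second expression changes sign at most once, and then from minus to plus. Also $\theta+\mu<\pi/2$ for small $\theta>0$, by \eqref{2.5}. This proves the first assertion.

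Consider the arc $0<\theta\le\mu$. It ends before the vacuum, where $\mu\to0$. On it $\theta\le\mu\le\pi/4$ if $b\ge1$, and $\theta\le\nu<1/3$ if $b\le1$. Thus $u>c$ on the arc, by \eqref{2.5}. We claim that
\[
\Big(\log\frac{\sin2\theta}{\sin2\mu}\Big)'=2\cot2\theta+\frac{(b^2-1)(1+\eps b^2)}{(1-\eps)b^3}>0
\]
there. This is clear for $b>1$. For $b\le1$, \eqref{2.1} shows that the second term is at least $-1/(3\nu)\ge-1/(3\theta)$, while $2\cot2\theta\ge\cos(2\theta)/\theta>1/(3\theta)$. The claim follows, and so $\Lambda'>0$ on the arc.

As $\theta\to0$, $\Lambda$ tends to $p_a/p(s)-1<0$. For $\mu\le\theta<\pi/2-\mu$ we have $\sin2\theta\ge\sin2\mu$, so $\Lambda\ge\gamma-1>0$. Hence there is exactly one zero, and it is simple. The regularity of $R(s)$ follows from the implicit function theorem.

It remains to prove $R(s)<\nu_a$. Let $(\theta_0,\nu_0)$ be the state at the zero, so that $R(s)=\nu_0+\theta_0$ and $0<\theta_0\le\pi/4$. The function $g=-p'=\rho q^2/b$ satisfies
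\[
-\frac{g'}g=b-\frac1b+\frac{b'}b\ge b+\frac1{b^3}>\frac32 .
\]
Hence for $0\le t\le\theta_0$ with $\nu_0+t<\nu_{\max}$, condition \eqref{2.14} gives
\[
p(\nu_0+t)-p_a\ge g(\nu_0)\int_0^{\theta_0}\big(\cos2\tau-e^{-3\tau/2}\big)\,d\tau .
\]
The integrand is concave on $[0,\pi/4]$ and vanishes at $0$, so it is first positive and then negative. Its integral over $[0,\pi/4]$ is $\frac12-\frac23(1-e^{-3\pi/8})>0$. The right side above is therefore a positive constant. Since $p\to0$ at the vacuum, we conclude that $\nu_0+\theta_0<\nu_a$.
\end{proof}

Until the proof of Theorem \ref{thm2}(b), fix $S\in(0,\nu_a)$ with $R=R(S)\le2.3$. Put $\lambda=T(R,S)>0$ and $f_*=I(R,S)$. Introduce the conservation laws
\[
G=u\,d\psi+(p-p_a)\,dy-\lambda\,dx,\qquad \Gamma=f_*\,d\psi-G .
\]
Subscripts will indicate to which law the components $\xi,\eta$ belong. By \eqref{2.6},
\begin{equation}\label{5.2}
\xi_G=-\xi_\Gamma=(T-\lambda)\frac{\cos\theta}q,
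\end{equation}
and
\begin{equation}\label{5.3}
f:=G^+=u+\frac{(p-p_a)\sin(\theta+\mu)-\lambda\cos(\theta+\mu)}{\rho c}=I+(T-\lambda)\frac{\cos(\theta+\mu)}{\rho c}.
\end{equation}
Both components of $\Gamma$ vanish at $(R,S)$.

\begin{lem}\label{lem52}
Consider states with $r,s\ge0$ and $u>c$.
\begin{enumerate}
\item[(i)] If $\theta\ge0$ and $s\ge S$, then $T\le\lambda$.
\item[(ii)] $T(r,S)$ increases for $S\le r\le R$, and $T(R,s)$ decreases for $0\le s\le R$.
\item[(iii)] If $s\le S$, then $f\le f_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s<\nu_a$. By \eqref{5.1} and Lemma \ref{lem51}, the functions $T(\cdot,s)$ and $I(\cdot,s)$ attain their maxima over $\{\theta\ge0,\ u>c\}$ at $r=R(s)$. At that point $T_r=I_r=0$, $T_s<0$ and $I_s>0$. So the maximum of $T$ decreases with $s$, and the maximum of $I$ increases. For $s\ge\nu_a$ and $\theta\ge0$ we have $T\le0$. This proves (i), and it shows that $I\le f_*$ when $\theta\ge0$ and $s\le S$.

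Assertion (ii) follows from \eqref{5.1}, because $p>p_a$ for $\nu\le R<\nu_a$.

For (iii), suppose first that $\theta\ge0$. If $T\le\lambda$, then $f\le I\le f_*$ by \eqref{5.3}. If $T>\lambda$, increase $s$ at fixed $r$. Both $\theta$ and $\mu$ decrease, so $u>c$ persists. By \eqref{2.10} and \eqref{5.2}, $f$ increases as long as $T>\lambda$. By (i), and since $T=0$ on the diagonal, we reach $T=\lambda$ at some $s\le\min\{r,S\}$. There $f=I\le f_*$.

If $\theta<0$, then $\nu<S$ and $p>p_a$. By \eqref{5.3},
\[
f(s,r)-f(r,s)=\frac{2\sin|\theta|}{\rho c}\big((p-p_a)\cos\mu+\lambda\sin\mu\big)>0 .
\]
The previous case applies to the state $(s,r)$.
\end{proof}

\subsection{Construction of the conservation law}

\begin{lem}\label{lem53}
There is a conservation law $Z=\xi\,d\vp+\eta\,d\psi$ on $\{r\ge0,\ 0\le s\le R,\ r+s<2\nu_{\max}\}$, continuous at the origin, with the following properties, where $U=Z-\Gamma$.
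\begin{enumerate}
\item[(i)] $\xi=\lambda/q$ and $\xi_U=0$ on the diagonal.
\item[(ii)] $\xi\ge0$ for $r\ge s$. On the line $r=R$ we have $Z^-\le0$, and $\xi=0$ for $s\le S$.
\item[(iii)] $U^+\le0$ at every state with $s\le S$ and $u>c$. Equality holds for $s=S$, $S\le r\le R$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1.} We define $Z$ on five pieces.
\begin{itemize}
\item On $D_1=\{S\le s\le r\le R\}$, let $Z=\Gamma$.
\item On $D_2=[S,R]\times[0,S]$, solve \eqref{2.11} with $\xi(r,S)=\xi_\Gamma(r,S)$ and $\xi(R,s)=0$. Take $\eta(R,S)=0$.
\item On $D_3=\Delta_S$, solve \eqref{2.11} with $\xi(r,r)=\lambda/q(r)$ and with the values $h(s)=\xi(S,s)$ coming from $D_2$. Match $\eta$ at $(S,S)$.
\item On $D_4=\{r\ge R,\ 0\le s\le S\}$, let $Z=0$.
\item On $D_5=\{r\ge R,\ S\le s\le R\}$, solve \eqref{2.11} with $\xi(r,S)=0$ and $\xi(R,s)=\xi_\Gamma(R,s)$. Take $\eta(R,S)=0$.
\end{itemize}
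The data agree at the corners, because $\Gamma$ vanishes at $(R,S)$ and $\xi_\Gamma=\lambda/q$ on the diagonal. The function $\xi$ is continuous across the interfaces. By \eqref{2.8}, so is $\eta$. Assertion (i) holds, and we extend $Z$ from $\Delta_R$ to $[0,R]^2$ by reflection.

\textbf{Step 2.} We prove (ii). All states of $\Delta_R$ other than the origin have $u>c$, by \eqref{2.5}. On $D_1$, the inequality $\xi\ge0$ is Lemma \ref{lem52}(i).

On the top edge of $D_2$, $\xi$ is the product of $\lambda-T$ and $\cos\theta/q$. Both factors are nonnegative and decreasing in $r$. So $\xi_r(r,S)\le0$. Put $P=\xi_r/\sqrt k$ and $Q=\xi_s/\sqrt k$. By \eqref{2.11},
\[
P(r,s)=P(r,S)+\int_s^S(\kappa Q)(r,t)\,dt,\qquad Q(r,s)=\int_r^R(\kappa P)(\tau,s)\,d\tau .
\]
Hence $P,Q\le0$ on $D_2$. It follows that $\xi\ge0$ and $z=P+Q\le0$ there. Since $\xi_{ss}=0$ on $r=R$, \eqref{2.12} gives
\[
\frac{\xi_{ss}}{\sqrt k}(r,s)=-\int_r^R(Vz)(\tau,s)\,d\tau\ge0 .
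\]
Thus $h'\le0$ and $h''\ge0$. Lemma \ref{lem42} now gives $\xi>0$ on $D_3$, as well as the continuity at the origin.

On $r=R$ we have $Z=0$ for $s\le S$. For $S\le s\le R$,
\[
\frac{\xi}{\sqrt k}=(\lambda-T)\cdot\cos\theta\cdot\frac1{q\sqrt k}.
\]
All three factors are nonnegative and increasing in $s$. For the last one this follows from $(\log q\sqrt k)'=1/b-2\kappa<0$. By \eqref{2.10}, $Z^-(R,s)\le0$.

In $D_5$, put $\alpha=\sqrt k\,Z^+$ and $\beta=-\sqrt k\,Z^-$. By \eqref{2.9}, $\alpha_s=\kappa\beta$ and $\beta_r=\kappa\alpha$. Also $\alpha=0$ on $s=S$, and $\beta\ge0$ on $r=R$. Hence $\alpha,\beta\ge0$, and $\xi=\frac12\sqrt k\,(\alpha+\beta)\ge0$.

\textbf{Step 3.} We prove (iii). The equality holds because $U=0$ on $D_1$. On $D_4$ we have $U^+=f-f_*\le0$ whenever $u>c$, by Lemma \ref{lem52}(iii).

Next consider $D_2\cup D_3$. On its right edge $r=R$, Lemma \ref{lem52}(ii),(iii) gives
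\[
U^-=G^--f_*=f-f_*-\frac{2\xi_G}k\le0 .
\]
Now put $\alpha=\sqrt k\,U^+$, $\beta=\sqrt k\,U^-$ and $\sigma=\min\{r,S\}$. By \eqref{2.9},
\[
\alpha(r,s)=\alpha(r,\sigma)+\int_s^\sigma(\kappa\beta)(r,t)\,dt,\qquad
\beta(r,s)=\beta(R,s)+\int_r^R(\kappa\alpha)(\tau,s)\,d\tau .
\]
Here $\alpha(r,\sigma)=0$ for $r\ge S$. For $r\le S$, (i) gives $\alpha(r,\sigma)=\beta(r,r)$. Substituting the second equation into the first, we obtain a Volterra equation for $\alpha$ in decreasing $r$, with nonnegative kernel and nonpositive data. Hence $U^\pm\le0$ on $D_2\cup D_3$.

Finally, $\xi_U$ is odd and $\eta_U$ is even in $\theta$ on $[0,R]^2$, since both $Z-\lambda\,dx$ and $\Gamma-\lambda\,dx$ have this symmetry. For $r<s\le S$ we therefore have $U^+(r,s)=U^-(s,r)\le0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Consider an admissible nozzle. For a wall point $E$, let $\mathcal G(E)$ be the integral of $G$ from $O$ to $E$. Integrating along the axis and then along a vertical section, we see that $\mathcal G=F-\lambda L$ at the lip. Put
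\[
\mathcal G_*=f_*-\eta(0,0),
\]
where $\eta$ is taken from Lemma \ref{lem53}. We show that $\mathcal G\le\mathcal G_*$ at the lip, with equality for $\N(R,S)$. This is \eqref{2.15}.

\textbf{Step I. Reduction.} Along the wall, $d\mathcal G=(T-\lambda)\,dx$. By Lemma \ref{lem52}(i), this is nonpositive wherever $s\ge S$. Now $s$ and $\mathcal G$ are continuous along the wall, and $s(A)=0$. Hence the value of $\mathcal G$ at the lip is at most its supremum over the wall points outside $\Sigma$ with $s<S$.

It therefore suffices to estimate $\mathcal G(E)$ for a wall point $E\notin\Sigma$ with $s(E)\le S$. Let the backward $C_+$ from $E$ meet the axis at $H$, as in Lemma \ref{lem41}. There are two cases.

\textbf{Step II. The case $\nu<R$ on $\widehat{OH}$.} The backward $C_+$ from any interior point of the region $OHEA$ ends on $\widehat{OH}$. Thus $r\ge0$ and $0\le s\le R$ in this region, and $Z$ is defined and bounded there. We integrate $G=f_*\,d\psi-Z+U$ along $\widehat{OH}\cup\widehat{HE}$. The form $U$ vanishes along the axis, and Green's formula moves the integral of $Z$ to the inlet and the wall. By \eqref{4.1},
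\begin{equation}\label{5.4}
\mathcal G(E)=\mathcal G_*-\int_{\widehat{AE}}\xi\,d\vp+\int_{\widehat{HE}}U^+\,d\psi .
\end{equation}
On the wall $r\ge s$, so $\xi\ge0$. On $\widehat{HE}$ we have $s\le S$ and $u>c$, so $U^+\le0$. Hence $\mathcal G(E)\le\mathcal G_*$.

The lip $E$ of $\N(R,S)$ falls under this case, since there $\nu\le S$ on $\widehat{OH}$. Its wall carries the states $(R,s)$ with $s\le S$, and $\widehat{HE}$ carries the states $(r,S)$ with $S\le r\le R$. By Lemma \ref{lem53}, both integrals in \eqref{5.4} vanish. Thus
\[
F_*-\lambda\,\ell(R,S)=\mathcal G_* .
\]

\textbf{Step III. The case where $\nu$ reaches $R$ on $\widehat{OH}$.} Lemma \ref{lem43} gives $x_H\ge X(R)$. By Lemma \ref{lem52}(iii),
\[
\mathcal G(E)=-\lambda x_H+\int_{\widehat{HE}}f\,d\psi\le f_*-\lambda X(R).
\]
To compare this with $\mathcal G_*$, apply Green's formula to $Z$ in the kernel of $\N(R,R)$. With $K=(X(R),0)$ we obtain
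\[
\lambda X(R)=\eta(0,0)+\int_{\widehat{AK}}Z^-\,d\psi\ge\eta(0,0),
\]
because $Z^-\le0$ on $r=R$ and $\psi$ decreases from $A$ to $K$. Hence again $\mathcal G(E)\le\mathcal G_*$. This proves (a).

\textbf{Step IV. Proof of (b).} If $\nu_a\le2.3$, then (a) applies to every $S\in(0,\nu_a)$. By Lemmas \ref{lem32} and \ref{lem51}, the length $\ell(R(S),S)$ is continuous in $S$ and tends to $0$ as $S\to0$. As $S\to\nu_a$, we also have $R(S)\to\nu_a$.

If $p_a>0$, then $\ell(R(S),S)\to L(\nu_a)$ and $\lambda\to0$, while $F_*$ tends to the thrust of $\N(\nu_a,\nu_a)$. Passing to the limit in \eqref{2.15} gives the last assertion of (b).

If $p_a=0$, consider the characteristic $\widehat{HE}$ through the lip of $\N(R(S),S)$. On it $\nu\ge S$ and $0\le\theta<\mu(S)$, by Lemma \ref{lem51}. Therefore
\[
\ell(R(S),S)\ge\int_{\widehat{HE}}\frac{\cos(\theta+\mu)}{\rho c}\,d\psi\longrightarrow\infty\qquad\text{as }S\to\nu_{\max}.
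\]
In both cases the intermediate value theorem shows that every length in $(0,L(\nu_a))$ is attained. \qed

\begin{thebibliography}{99}
\small

\bibitem{And} J. D. Anderson, \emph{Modern Compressible Flow}, 3rd ed., McGraw-Hill, 2003.

\bibitem{AE} B. M. Argrow and G. Emanuel, Comparison of minimum length nozzles, J. Fluids Eng. 110 (1988), 283--288.

\bibitem{CQ} S. Chen and A. Qu, Interaction of rarefaction waves and vacuum in a convex duct, Arch. Ration. Mech. Anal. 213 (2014), 423--446.

\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, 1948.

\bibitem{CH} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, Vol. II, Interscience, 1962.

\bibitem{Crown} J. C. Crown, Supersonic nozzle design, NACA Technical Note 1651, 1948.

\bibitem{GA} K. G. Guderley and J. V. Armitage, General approach to optimum rocket nozzles, in: A. Miele (ed.), \emph{Theory of Optimum Aerodynamic Shapes}, Academic Press, 1965.

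\bibitem{GH} G. Guderley and E. Hantsch, Beste Formen f\"ur achsensymmetrische \"Uberschallschubd\"usen, Z. Flugwiss. 3 (1955), 305--313.

\bibitem{HL} Y. Hu and J. Li, On a global supersonic-sonic patch characterized by 2-D steady full Euler equations, arXiv preprint, 2019.

\bibitem{Kr} A. N. Kraiko, \emph{Variational Problems of Gas Dynamics} (in Russian), Nauka, 1979.

\bibitem{KPTS} A. N. Kraiko, K. S. P'yankov, N. I. Tillyaeva and V. A. Shapovalov, Internal shock waves in supersonic flow past the contours of optimal bodies and nozzles (in Russian), Izv. Ross. Akad. Nauk, Mekh. Zhidk. Gaza (2020), no. 6, 121--138.

\bibitem{KTS} A. N. Kraiko, N. I. Tillyaeva and T. V. Shamardina, Plane-parallel and axisymmetric flows with a straight sonic line (in Russian), Zh. Vychisl. Mat. Mat. Fiz. 59 (2019), 649--669.

\bibitem{Lax} P. D. Lax, Shock waves and entropy, in: \emph{Contributions to Nonlinear Functional Analysis}, Academic Press, 1971, 603--634.

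\bibitem{LZZ} J. Li, T. Zhang and Y. Zheng, Simple waves and a characteristic decomposition of the two dimensional compressible Euler equations, Comm. Math. Phys. 267 (2006), 1--12.

\bibitem{Ovs} L. V. Ovsiannikov, Gas flow with straight transition line, Prikl. Mat. Mekh. 13 (1949); English translation, NACA Technical Memorandum 1295, 1951.

\bibitem{PR} A. Pandey and T. Raja Sekhar, Global structure of two-dimensional rotational supersonic flows in a diverging duct, arXiv:2612.06979.

\bibitem{QWZ} L. Qian, C. Wang and Z. Zhang, Continuous sonic-supersonic flows in two-dimensional infinitely long divergent nozzles, arXiv:2609.23415.

\bibitem{Rao} G. V. R. Rao, Exhaust nozzle contour for optimum thrust, Jet Propulsion 28 (1958), 377--382.

\bibitem{Shm} Yu. D. Shmyglevskii, Variational problems for supersonic bodies of revolution and nozzles, Prikl. Mat. Mekh. 26 (1962), no. 1.

\bibitem{WX1} C. Wang and Z. Xin, Global smooth supersonic flows in infinite expanding nozzles, SIAM J. Math. Anal. 47 (2015), 3151--3211.

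\bibitem{WX2} C. Wang and Z. Xin, Smooth transonic flows of Meyer type in de Laval nozzles, Arch. Ration. Mech. Anal. 232 (2019), 1597--1647.

\end{thebibliography}

\end{document}
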